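\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\dto}[1]{\overset{#1}{\dashrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Md}{Mod}

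\begin{document}

\begin{center}
{\Large\bf Abelian quotients of triangulated categories\\
-- beyond cluster tilting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A necessary and sufficient condition is given for the quotient of a triangulated category by an arbitrary covariantly finite subcategory to be abelian, and the quotient is identified with an explicit category of modules. The Gorenstein property known from cluster tilting is extended to extension closed subcategories. When no condition is put on the subcategory, every small abelian category that is linear over a field occurs as a quotient.
\end{abstract}

\section{Introduction}

A morphism in a triangulated category has a kernel or a cokernel only when it splits. Factoring out a subcategory may create all the missing kernels and cokernels. This was observed for cluster categories by Buan, Marsh and Reiten \cite{BMR} and in Calabi--Yau dimension two by Keller and Reiten \cite{KR}. Koenig and Zhu \cite[Theorems 3.3 and 4.3]{KZ} proved it in general: if $\T$ is a cluster tilting (that is, maximal $1$-orthogonal) subcategory of a triangulated category $\HH$, then $\HH/\T$ is abelian, and Gorenstein of dimension at most one. They also gave examples showing that their hypothesis is not necessary. This leaves two questions. Which subcategories give abelian quotients, and which abelian categories are obtained?

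The theorem of Koenig and Zhu has been extended to hearts of cotorsion pairs \cite{N}, to exact categories \cite{DL} and to higher cluster tilting \cite{Mo}. The first question has been answered under various additional assumptions. Beligiannis \cite[Theorem 7.3]{Be} considers a connected category $\HH$ with Serre functor $\mathbb S$ and a non-zero functorially finite rigid subcategory with $\mathbb S\T=\T[2]$. Then $\HH/\T$ is abelian only if $\T$ is cluster tilting. Grimeland and Jacobsen \cite{GJ} allow arbitrary ideals, but assume that $\HH$ is Hom-finite, that the quotient functor is cohomological and that the quotient has a projective generator. Closest to the present article is the work of He and He \cite{HH}, following Xu and Zheng \cite{XZ}, and of Liu, Liu and Zhou \cite{LLZ}. They drop rigidity, but require each object to have a left and a right $\T$-approximation whose third terms are again in $\T$. The quotient is then quasi-abelian, and they characterise when it is abelian by relative orthogonality conditions. Their requirement already fails in the last example of \cite{KZ}.

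Our main result answers the first question for every covariantly finite subcategory $\T$ of every triangulated category. It needs no rigidity, no condition on the third terms, no right approximations, and no Krull--Schmidt property or Serre functor. Let $\U$ be the category of cones of left $\T$-approximations, and let $\M$ be the category of finitely presented $\U$-modules having no non-zero map to any $\Ext^1(-,T)$ with $T\in\T$. We prove that $\HH/\T$ is abelian if and only if the objects of $\U$ become semisimple projective in $\HH/\T$ and $\M$ is closed under finitely generated submodules. In that case $\HH/\T\simeq\M$. For rigid $\T$ the second condition always holds, and the first can be read off from the Auslander--Reiten triangles when these exist. For cluster tilting $\T$ we have $\U=\T$, and the theorem of Koenig and Zhu follows. The proof also works for extriangulated categories, the setting of \cite{HH,LLZ}.

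The answer to the second question depends on $\T$. If $\T$ is functorially finite and closed under extensions, the Gorenstein bound of \cite{KR,KZ} persists. If $\T$ is only functorially finite, there is no bound. If $\T$ is arbitrary, then every small abelian category that is linear over a field is obtained.
\bigskip

Section 2 fixes notation and provides the main tool, Theorem \ref{embed}, which embeds $\HH/\T$ into $\M$.

Section 3 proves the characterisation of abelian quotients, Theorem \ref{main}.

Section 4 deals with the Gorenstein property (Theorem \ref{gor}), makes the criterion explicit in special situations, and gives examples.

Section 5 proves the realisation result, Theorem \ref{real}, and records what remains open.

\section{Quotient categories and modules}

We attach a category of modules to a covariantly finite subcategory and show that it contains the quotient category.

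\subsection{Basics on triangles and approximations}

Throughout, $\HH$ is a triangulated category, small with respect to some universe, and $\T$ is a full subcategory closed under isomorphisms, finite direct sums and direct summands. We write $\A=\HH/\T$ for the quotient by the morphisms factoring through objects of $\T$. A morphism and its residue class are denoted by the same letter.

Put $\Ext^1(Z,X)=\Hom(Z,X[1])$, and write $f_*\delta=f[1]\circ\delta$ and $g^*\delta=\delta\circ g$. The subcategory $\T$ is \emph{rigid} if $\Ext^1(\T,\T)=0$. It is \emph{covariantly finite} if each $X$ has a left $\T$-approximation, that is, a morphism $X\to T^0$ with $T^0\in\T$ through which all morphisms from $X$ to objects of $\T$ factor. It is \emph{functorially finite} if the dual condition holds as well.

A triangle with connecting morphism $\delta$ is written $X\xto{a}Y\xto{b}Z\dto{\delta}$. We use two standard facts about such a triangle.

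\begin{itemize}
\item[(E1)] For every object $W$, the following sequences are exact:
\begin{gather*}
\Hom(W,Y)\to\Hom(W,Z)\to\Ext^1(W,X)\to\Ext^1(W,Y),\\
\Hom(Z,W)\to\Hom(Y,W)\to\Hom(X,W)\to\Ext^1(Z,W)\to\Ext^1(Y,W).
\end{gather*}
\item[(E2)] (Homotopy pull-back.) For every $u:N\to Z$ there are triangles
\[
X\xto{f}E\xto{h}N\dto{u^*\delta}\qquad\text{and}\qquad
E\xto{\binom{h}{h'}}N\oplus Y\xto{(-u,\;b)}Z\dashrightarrow .
\]
\end{itemize}

Call $b:Y\to Z$ \emph{detecting} if $b^*:\Ext^1(Z,T)\to\Ext^1(Y,T)$ is injective for all $T\in\T$. Then $(u,b):N\oplus Y\to Z$ is detecting too, for any $u$. A \emph{weak cokernel} is defined like a cokernel, but without uniqueness of the factorisation.

\begin{lem}\label{adm}
For a triangle $X\xto{a}Y\xto{b}Z\dto{\delta}$ the following are equivalent:
\begin{enumerate}
\item Every $t:X\to T$ with $T\in\T$ factors through $a$.
\item Every $t:X\to T$ with $T\in\T$ satisfies $t_*\delta=0$.
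\item The morphism $b$ is detecting.
\end{enumerate}
If they hold, we call the triangle \emph{admissible}, and then $b$ is a weak cokernel of $a$ in $\A$.
\end{lem}

\begin{proof}
The equivalence is the second sequence of (E1) with $W=T$. Let $w:Y\to W$ satisfy $wa=0$ in $\A$, say $wa=st$ with $t:X\to T$ and $T\in\T$. Write $t=t'a$. Then $(w-st')a=0$ in $\HH$, so $w-st'$ factors through $b$. In $\A$ this morphism equals $w$.
\end{proof}

\subsection{How objects become modules}

\begin{defn}
Let $\U$ be the full subcategory of cones of left $\T$-approximations, that is, of objects $U$ occurring in an admissible triangle $X\to T^0\to U\dashrightarrow$ with $T^0\in\T$.
\end{defn}

Thus $U\in\U$ if and only if there is a detecting morphism from an object of $\T$ to $U$. It follows that $\U$ contains $\T$ and is closed under finite sums and summands. It also follows that
\begin{equation}\label{rigidU}
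\U=\{U\mid\Ext^1(U,\T)=0\}\qquad\text{if $\T$ is rigid.}
\end{equation}

Let $\Md\U$ be the category of contravariant additive functors from $\U$ to abelian groups, and $\md\U$ the full subcategory of finitely presented ones. Put $P_U=\Hom(-,U)|_\U$ and
\[
\M=\{M\in\md\U\mid \Hom(M,\Ext^1(-,T)|_\U)=0\text{ for all }T\in\T\}.
\]
For a morphism $g$ in $\U$, Yoneda's lemma shows that $\Coker P_g$ is in $\M$ if and only if $g$ is detecting. The category $\M$ is closed under finite sums and under factoring out finitely generated submodules. Hence it has cokernels, and they are computed in $\Md\U$.

For $X\in\HH$ define a submodule $GX$ of $\Ext^1(-,X)|_\U$ by
\[
(GX)(V)=\{\delta\in\Ext^1(V,X)\mid t_*\delta=0\text{ for all }t:X\to T,\ T\in\T\}.
\]
With $Gf=f_*$ this is an additive functor. It vanishes on $\T$, so it is defined on $\A$. For cluster tilting $\T$ it is, up to shift, the functor used in \cite{BMR,KR}.

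\begin{thm}\label{embed}
If $\T$ is covariantly finite, then $G$ is a fully faithful functor $\A\to\M$.
\end{thm}

\begin{proof}
Let $X\xto{l}T^0\xto{g}U\dto{d}$ be a triangle with $l$ a left $\T$-approximation. Then $GX$ is the kernel of $l_*$. By (E1) there is an exact sequence
\[
P_{T^0}\xto{P_g}P_U\longrightarrow GX\longrightarrow0
\]
in which $1_U$ is sent to $d$. Since $g$ is detecting, $GX\in\M$.

Let $f:X\to Y$ satisfy $Gf=0$. Then $f_*d=0$, so $f$ factors through $l$ and vanishes in $\A$. Now let $\alpha:GX\to GY$ be any morphism. We have $g^*\alpha(d)=\alpha(g^*d)=0$. By (E1), $\alpha(d)=f_*d$ for some $f:X\to Y$. As $d$ generates $GX$, this gives $\alpha=Gf$.
\end{proof}

\section{Characterising abelian quotient categories}

This section contains the main result. One of its two conditions governs the existence of cokernels. The other decides whether the category so obtained is abelian.

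\begin{defn}
A morphism $u:N\to U$ in an additive category \emph{splits} if there is a decomposition $N=N'\oplus N''$ such that $u$ is zero on $N'$ and a section on $N''$. An object $U$ is \emph{semisimple projective} if every morphism to $U$ splits.
\end{defn}

In an abelian category this means that $U$ is projective and that all its subobjects are direct summands.

\begin{thm}\label{main}
Let $\T$ be a covariantly finite subcategory of a triangulated category $\HH$. Then $\A=\HH/\T$ is abelian if and only if the following two conditions hold:
\begin{itemize}
\item[{\rm(A1)}] Every object of $\U$ is semisimple projective in $\A$.
\item[{\rm(A2)}] Every finitely generated submodule of a module in $\M$ belongs to $\M$.
\end{itemize}
Moreover, {\rm(A1)} holds if and only if $\A$ has cokernels, and also if and only if $G:\A\to\M$ is an equivalence.
\end{thm}

Passing to the opposite category gives a criterion for contravariantly finite subcategories. The sequence of weak cokernels in the first step below is part of a right triangle in the sense of \cite{BM,J}. Splitting a cokernel off such a sequence is an idea also found in \cite{Be}.

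\begin{proof}
{\bf Claim (1).} If $\A$ has cokernels, then (A1) holds.

Let $X\to T^0\xto{g}U\dto{d}$ be admissible with $T^0\in\T$, and let $u:N\to U$ be any morphism. By (E2) there are triangles
\[
X\xto{f}E\xto{h}N\dto{u^*d}\qquad\text{and}\qquad
E\xto{\binom{h}{h'}}N\oplus T^0\xto{(-u,\;g)}U\dashrightarrow .
\]
The first is admissible by condition 2 of Lemma \ref{adm}, and the second by condition 3. From now on we work in $\A$, where $T^0=0$. There $h$ is a weak cokernel of $f$, and $u$ is a weak cokernel of $h$.

Let $q:E\to N'$ be the cokernel of $f$. There are morphisms $i$ and $p$ with $h=iq$ and $q=ph$. Since $q$ is an epimorphism, $pi=1$. Let $\pi:N\to N''$ be the cokernel of the section $i$. Then $N=N'\oplus N''$, with $i$ the first inclusion and $\pi$ the second projection. From $uiq=uh=0$ we get $ui=0$. From $\pi h=0$ we get $\pi=su$ for some $s$, so $u$ is a section on $N''$. Thus $u$ splits.

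\medskip
{\bf Claim (2).} If (A1) holds, then $G:\A\to\M$ is an equivalence.

By Theorem \ref{embed} only density is needed. Let $M=\Coker P_g$, where $g:U_1\to U_0$ is a detecting morphism in $\U$. Complete $g$ to a triangle
\[
X\xto{a}U_1\xto{g}U_0\dto{d}.
\]
By (E1), $M$ is isomorphic to the kernel of
\[
a_*:\Ext^1(-,X)|_\U\to\Ext^1(-,U_1)|_\U .
\]
The triangle is admissible, so every morphism from $X$ to $\T$ factors through $a$. Hence this kernel is contained in $GX$, and $M\cong\Ker(Ga)$. By (A1) there is a decomposition $X=X'\oplus X''$ in $\A$ such that $a$ is zero on $X'$ and a section on $X''$. Therefore $M\cong GX'$.

Since $\M$ has cokernels, Claims (1) and (2) prove the last sentence of the theorem. The first assertion now follows from:

\medskip
{\bf Claim (3).} The category $\M$ is abelian if and only if (A2) holds.

Assume (A2), and let $\alpha:M\to M'$ be a morphism in $\M$. Its image is a finitely generated submodule of $M'$. So it lies in $\M$, and in particular is finitely presented. Hence $\Ker\alpha$ is finitely generated and lies in $\M$. Thus $\M$ is closed under kernels and cokernels in $\Md\U$, and is abelian.

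Conversely, let $\M$ be abelian and let $L$ be a finitely generated submodule of $M\in\M$. The projection $M\to M/L$ is an epimorphism in $\M$. So it is the cokernel of its kernel $\kappa:K\to M$, the kernel being formed in $\M$. Cokernels in $\M$ are computed in $\Md\U$, hence $\im\kappa=L$.

It remains to show that $\kappa$ is injective. Let $L'$ be a finitely generated submodule of $K$ with $\kappa(L')=0$. By what has just been proved, $L'$ is the image of a morphism $\kappa':K'\to K$ in $\M$. Now $\kappa\kappa'=0$ and $\kappa$ is a monomorphism in $\M$, so $L'=0$. Therefore $L\cong K\in\M$.
\end{proof}

\section{More on abelian quotients}

We first show that the Gorenstein property only depends on $\T$ being closed under extensions. Then we specialise Theorem \ref{main} and test it on examples.

\subsection{Extension closed subcategories and Gorenstein property}

Rigid subcategories are closed under extensions, so the next lemma extends \cite[Theorem 2.3]{KZ}; compare \cite{O}.

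\begin{lem}\label{epi}
Let $\T$ be closed under extensions, and let $Z[-1]\xto{w}X\xto{f}Y\xto{g}Z$ be a triangle. If $g=0$ in $\A$, then $f$ is an epimorphism in $\A$. If $w=0$ in $\A$, then $f$ is a monomorphism in $\A$.
\end{lem}

\begin{proof}
Suppose $g$ factors through $g':Y\to T$ with $T\in\T$, and form a triangle $X'\xto{f'}Y\xto{g'}T\dashrightarrow$. Then $f'$ factors through $f$, so it suffices to show that $f'$ is an epimorphism in $\A$. Let $v:Y\to W$ satisfy $vf'=st$, where $t:X'\to T'$ and $T'\in\T$. Then $v$ factors through the homotopy push-out $E$ of $f'$ and $t$. There is a triangle $T'\to E\to T\dashrightarrow$, so $E\in\T$ and $v=0$ in $\A$. The second assertion is dual.
\end{proof}

\begin{thm}\label{gor}
Let $\T$ be covariantly finite and closed under extensions, and suppose that $\A$ is abelian. Then:
\begin{enumerate}
\item The quotient functor $\HH\to\A$ is cohomological.
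\item Every projective object $P$ of $\A$ satisfies $\Ext^2_\A(-,P)=0$.
\item If $\T$ is rigid or $\HH$ is Krull--Schmidt, then $\A$ has enough projectives.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $X\xto{f}Y\xto{g}Z\dashrightarrow$ be a triangle and $l:X\to T^0$ a left $\T$-approximation. Complete $\binom{f}{l}$ to a triangle $X\to Y\oplus T^0\to Z'\dashrightarrow$. It is admissible, so its component $g':Y\to Z'$ is a weak cokernel of $f$ in $\A$. Hence $\Ker g'=\im f$. The octahedral axiom gives a triangle $T^0\to Z'\xto{m}Z\dashrightarrow$ with $mg'=g$. By Lemma \ref{epi}, $m$ is a monomorphism in $\A$. So $\Ker g=\im f$.

(2) Let $\xi:0\to P\to M\xto{p}K\to0$ be exact in $\A$, and let $i:K\to N$ be a monomorphism in $\A$. We have to show that $\xi$ is the restriction of an extension of $N$ by $P$. Choose representatives of $p$ and $i$ in $\HH$, and a triangle $C\xto{c}K\xto{i}N\dashrightarrow$. Then $c=0$ in $\A$, so $c=tc'$ with $t:T\to K$ and $T\in\T$. Form a triangle
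\[
P'\longrightarrow M\oplus T\xto{(p,\;t)}K\dto{e_0}.
\]
By (1), the morphism $P'\to M$ factors in $\A$ as an epimorphism $P'\to P$ followed by the inclusion $P\to M$. For any representative $r$ of this epimorphism, form a triangle
\begin{equation}\label{tri}
P\longrightarrow M_r\longrightarrow K\dto{r_*e_0}.
\end{equation}

We check that \eqref{tri} induces $\xi$. In $\A$ we have $e_0=0$, since $p$ is an epimorphism. We also have $r\circ e_0[-1]=0$, since its composite with $P\to M$ vanishes. By (1), the sequence $0\to P\to M_r\to K\to0$ is exact. Complete $r$ and $1_K$ to a morphism between the two triangles. Because $r$ is an epimorphism in $\A$, the resulting morphism $M\to M_r$ is an equivalence of extensions.

Next we extend $r_*e_0$ to $N$. As $e_0t=0$ in $\HH$, the morphism $t$ lifts to $\tilde t:T\to M_r$. Let $E$ be the cone of $\tilde tc':C\to M_r$. By (1), $M_r\to E$ is a monomorphism in $\A$. The octahedral axiom for $C\to M_r\to K$ gives a triangle $P\to E\to N\dto{e_1}$ with $e_1i=r_*e_0$, whose first morphism is, up to sign, the composite $P\to M_r\to E$. This composite is a monomorphism in $\A$. Hence $e_1[-1]=0$ in $\A$.

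Now we use that $P$ is projective. Take an admissible triangle $P\to T^0\to U\dto{d}$ with $T^0\in\T$. By (1), $d$ is a monomorphism and $d[-1]$ is an epimorphism in $\A$. Choose $s:P\to U[-1]$ such that $\varepsilon=d[-1]\circ s$ equals $1_P$ in $\A$, and put
\[
u=s[1]\circ e_1:N\to U,\qquad e=du=\varepsilon_*e_1:N\to P[1].
\]
Then $e[-1]=0$ in $\A$, and $ei=(\varepsilon r)_*e_0$. By (A1), the subobject $N'=\Ker e=\Ker u$ is a direct summand of $N$ in $\A$. By (1), a triangle $P\to E'\to N\dto{e}$ induces an exact sequence
\[
\eta:0\to P\to E'\to N'\to0 .
\]
Since $\varepsilon r$ is another representative of the epimorphism $P'\to P$, the triangle \eqref{tri} for $\varepsilon r$ induces $\xi$. It maps to the triangle of $e$ by a morphism extending $1_P$ and $i$. So $i$ factors through $N'$, and $\xi$ is the restriction of $\eta$. Finally, $\eta$ extends to $N$ because $N'$ is a direct summand.

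(3) Each $X$ lies in a triangle $P\to X\to T^0\dashrightarrow$ with $T^0\in\T$ and $\Hom(P,\T)=0$. In the rigid case this follows from \eqref{rigidU}. In the Krull--Schmidt case it is Wakamatsu's lemma for a minimal approximation \cite[Proposition 2.3]{IY}. By (1), $P\to X$ is an epimorphism in $\A$. Let $Y\to Y'\to Z\dashrightarrow$ be a triangle whose first morphism is an epimorphism in $\A$. Then $Y'\to Z$ factors through $\T$, so every composite $P\to Y'\to Z$ is zero in $\HH$. Thus every $P\to Y'$ lifts to $Y$, and $P$ is projective.
\end{proof}

Combining the theorem with its dual, we obtain:

\begin{cor}\label{gorcor}
Let $\T$ be functorially finite and closed under extensions, and let $\A$ be abelian. Then projective objects of $\A$ have injective dimension at most one, and injective objects have projective dimension at most one. If $\T$ is rigid or $\HH$ is Krull--Schmidt, there are enough of both.
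\end{cor}

\subsection{Rigid subcategories}

\begin{cor}\label{rigid}
Let $\T$ be rigid and covariantly finite. Then $\A$ is abelian if and only if every $U$ with $\Ext^1(U,\T)=0$ is semisimple projective in $\A$. In that case $X\mapsto\Ext^1(-,X)|_\U$ is an equivalence $\A\simeq\md\U$.
\end{cor}

\begin{proof}
By \eqref{rigidU}, $\M=\md\U$ and $GX=\Ext^1(-,X)|_\U$. For any $X$, a left $\T$-approximation of $X[-1]$ gives a triangle $T^0\to U\to X\dashrightarrow$ with $U\in\U$. Since $\Ext^1(\U,T^0)=0$, the morphism $U\to X$ is a right $\U$-approximation. Hence $\U$ inherits weak kernels from $\HH$. So $\md\U$ is closed under kernels in $\Md\U$, and (A2) holds. Now apply Theorem \ref{main}.
\end{proof}

If $\T$ is cluster tilting, the objects $U$ in the corollary are zero in $\A$. This recovers \cite[Theorem 3.3 and Corollary 4.4]{KZ}.

For quotients such as module categories of finite dimensional algebras, the finiteness assumption in Corollary \ref{rigid} is no restriction:

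\begin{prop}
If $\T$ is rigid and $\A$ is an abelian category whose objects are artinian, then $\T$ is covariantly finite.
\end{prop}

\begin{proof}
For each triangle $X\xto{t}T\to C\dto{d}$ with $T\in\T$, Lemma \ref{epi} shows that $d$ makes $C$ a subobject of $X[1]$ in $\A$. Choose $t$ such that this subobject is minimal. Let $t':X\to T'$ with $T'\in\T$, and let $C'$ be the cone of $\binom{t}{t'}$. The octahedral axiom gives a triangle $T'\to C'\to C\dashrightarrow$ with connecting morphism $\pm t'_*d$, in which $C'\to C$ commutes with the morphisms to $X[1]$. By minimality, $C'\to C$ is invertible in $\A$. So $t'_*d:C\to T'[1]$ factors through $\T$, and vanishes by rigidity. By Lemma \ref{adm}, $t$ is a left $\T$-approximation.
\end{proof}

\subsection{Categories with Auslander--Reiten triangles}

In this subsection $\HH$ is Hom-finite over a field, Krull--Schmidt, and has Auslander--Reiten triangles, and $\T$ is covariantly finite. The two conditions can then be checked without computing in $\A$.

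\begin{prop}\label{AR}
\begin{enumerate}
\item Condition {\rm(A1)} holds if and only if, for each indecomposable $S\in\U$ not in $\T$, the middle term of the Auslander--Reiten triangle $\tau S\to E\to S\dashrightarrow$ lies in $\T$.
\item Suppose $\U=\add U$ and $\T=\add T$. Put $\Gamma=\End(U)$, and let $e\in\Gamma$ be an idempotent such that a simple right module $L$ satisfies $Le\neq0$ exactly when it embeds in $\Ext^1(U,T)$. Then {\rm(A2)} holds if and only if $\Hom_\Gamma(M,\Ext^1(U,T))=0$ implies $Me=0$ for all $M\in\md\Gamma$. If {\rm(A1)} and {\rm(A2)} hold, then $\A\simeq\md(\Gamma/\Gamma e\Gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Endomorphisms of $S$ factoring through $\T$ are radical. So a morphism to $S$ is a retraction in $\A$ only if it is one in $\HH$. If (A1) holds, the sink map $b:E\to S$ splits in $\A$ without being a retraction, and hence is zero in $\A$. Write $b=b''b'$ with $b'':T\to S$ and $T\in\T$. As $b''$ is not a retraction, $b''=bc$ for some $c$. By right minimality of $b$, the morphism $cb'$ is invertible. Thus $E\in\T$.

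Conversely, if $E\in\T$ for all such $S$, then every non-retraction to such an $S$ vanishes in $\A$. In the Krull--Schmidt category $\A$, a morphism to an object of $\U$ is the direct sum of an isomorphism and a radical morphism. The latter is zero, so the morphism splits.

(2) A module $M$ with $Me=0$ always lies in $\M$. If (A2) holds, the composition factors of any $M\in\M$ lie in $\M$, and so $Me=0$. Hence (A2) is equivalent to $\M=\md(\Gamma/\Gamma e\Gamma)$.
\end{proof}

\begin{cor}\label{rigidAR}
If $\T$ is also rigid, then $\HH/\T$ is abelian if and only if every indecomposable $S\notin\T$ with $\Ext^1(S,\T)=0$ ends an Auslander--Reiten triangle with middle term in $\T$.
\end{cor}

\subsection{Extriangulated categories}

Facts (E1) and (E2) hold in every extriangulated category, by \cite[Corollary 3.12]{NP} and the dual of \cite[Proposition 1.20]{LN}. Suppose that each object of such a category has a left $\T$-approximation which is an inflation. Define $\U$ by admissible triangles and $G$ as before. Let $\M$ consist of the modules isomorphic to $\Coker P_g$ for some detecting \emph{deflation} $g$ in $\U$.

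By (E2), $\M$ is again closed under factoring out finitely generated submodules. The triangle needed in Claim (2) now exists by the definition of $\M$. No other property of triangulated categories was used. Hence Theorems \ref{embed} and \ref{main} hold in this generality, with the same proofs. In the situation of \cite{HH,LLZ} one has $\U=\T$.

\subsection{Examples}

Let $k$ be an algebraically closed field. The indecomposable objects of $D^b(kA_2)$ can be labelled $x_i$, $i\in\Z$, so that $x_i[1]=x_{i+3}$ and the Auslander--Reiten triangles are $x_{i-1}\to x_i\to x_{i+1}\dashrightarrow$. Then $\Hom(x_i,x_j)\neq0$ if and only if $j-i\in\{0,1\}$. In particular, all subcategories are functorially finite.

\begin{enumerate}
\item \emph{Rigid subcategories that are not cluster tilting.} Let $I\subset\Z$ be unbounded in both directions. Suppose that the differences between successive elements are $1$ or $4$, and never $1$ twice in a row. Then $\T=\add\{x_i\mid i\in I\}$ is rigid. If $m\notin I$ and $\Ext^1(x_m,\T)=0$, then $m-2,m-3\notin I$, so $m-1\in I$. By Corollary \ref{rigidAR} the quotient is abelian. It follows that there are uncountably many such $\T$, but $\T$ is cluster tilting only when the differences alternate.

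The last example of \cite{KZ} is explained in the same way. There $\T=\add(a)$, and $\U$ has one further indecomposable object $S$, of length two with top $b$. Its Auslander--Reiten triangle has middle term $a$, so $\A\simeq\md\End(a\oplus S)=\md kA_2$.

\item \emph{The two conditions are independent.} For $\T=0$ in $\HH=D^b(kA_2)$ we have $\U=\HH$ and $\M=\md\HH$. So (A2) holds and (A1) fails. For $\T=\add\{x_i\mid i\neq0,1\}$, the minimal left approximations of $x_0$ and $x_1$ both have cone $x_3$. So $\U=\T$ and (A1) holds. The quotient is the category of projective $kA_2$-modules, which is not abelian, so (A2) fails.

\item \emph{Large Gorenstein dimension.} Let $\Delta$ be a star with $n$ leaves and let $\HH=D^b(k\Delta)$. The Auslander--Reiten component containing the projective modules is $\Z\Delta$. Its objects form the mesh category, and no non-zero morphism between them factors through other components \cite[I.5]{Ha}. Write its arrows as $c_m\to y_{j,m}\to c_{m+1}$, for $m\in\Z$ and $1\le j\le n$. Let $\T$ be generated by all indecomposable objects of $\HH$ except those on the path
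\[
c_0\to y_{1,0}\to c_1\to y_{2,1}\to\cdots\to y_{n,n-1}\to c_n .
\]
The surviving mesh relations say that the composites $c_{j-1}\to y_{j,j-1}\to c_j$ are zero. So $\A\simeq\md\Lambda$, where $\Lambda$ is the path algebra of the linearly oriented quiver $A_{n+1}$ modulo the square of its radical. This algebra has global dimension and Gorenstein dimension $n$.

The functors $\Hom_\A(X,-)$ and $\Hom_\A(-,X)$ on $\HH$ have finite length. They are finitely presented, because $\HH$ has Auslander--Reiten triangles. Hence $\T$ is functorially finite. So closure under extensions cannot be omitted from Corollary \ref{gorcor}.
\end{enumerate}

\section{Which abelian categories occur}

We now drop all conditions on $\T$. Over a field, no restriction on the abelian quotient then remains.

\begin{thm}\label{real}
Let $k$ be a field and $\B$ a small $k$-linear abelian category. Then there are a small algebraic $k$-linear triangulated category $\HH$ and a subcategory $\T$ such that $\HH/\T\simeq\B$.
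\end{thm}

We start with a dense functor from a triangulated category to $\B$. Then we enlarge the triangulated category until the functor is full and its kernel is generated by objects. The following lemma will keep the values of the functor inside $\B$. Its proof follows the method used by \AA berg \cite{Ab} for free products of rings.

\begin{lem}\label{coh}
Let $\R$ be a small additive $k$-linear category with weak kernels. Let $\R'$ be obtained from $\R$ by freely adjoining a set of morphisms $x_i:X_i\to Y_i$. Then $\R'$ has weak kernels.
\end{lem}

\begin{proof}
We use Chase's theorem for categories \cite{OR}: a small additive category has weak kernels if and only if products of flat covariant modules over it are flat.

We have $\R'(U,-)=\R(U,-)\oplus\bigoplus_i\R(Y_i,-)\otimes_k\R'(U,X_i)$ as $\R$-modules. So representable $\R'$-modules are projective over $\R$, and flat $\R'$-modules are flat over $\R$. As $\R'$ is the tensor algebra of a free bimodule over $\R$, each covariant $\R'$-module $L$ has the standard resolution
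\[
0\to\bigoplus_i\R'(Y_i,-)\otimes_kL(X_i)\to\R'\otimes_\R L\to L\to0 ,
\]
where the first map sends $v\otimes l$ to $vx_i\otimes l-v\otimes x_il$. If $L$ is flat over $\R$, this is a flat resolution. For a contravariant $\R'$-module $M$, the group $\Tor_1^{\R'}(M,L)$ is then the kernel of a natural map
\[
\theta_L:\bigoplus_iM(Y_i)\otimes_kL(X_i)\longrightarrow M\otimes_\R L .
\]
Now let $L=\prod_jL_j$ with all $L_j$ flat over $\R'$. Then $L$ is flat over $\R$, by Chase's theorem, and all $\theta_{L_j}$ are injective. Since $k$ is a field, the source of $\theta_L$ embeds into the product of the sources of the $\theta_{L_j}$. Hence $\theta_L$ is injective for every $M$, and $L$ is flat over $\R'$.
\end{proof}

We use pretriangulated dg categories over $k$ and their hulls of twisted complexes \cite{BK}. A \emph{model} is a pair $(\C,F)$, where $\C$ is a small pretriangulated dg category and $F:H^0\C\to\B$ is a $k$-linear functor. We do not ask $F$ to be cohomological.

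An \emph{enlargement} of $(\C,F)$ is a model $(\C',F')$ with a dg functor $\iota:\C\to\C'$, injective on objects, such that $F'\circ H^0\iota=F$. It is enough to have an isomorphism here, since $F'$ can be replaced by an isomorphic functor. Both $H^0$ and the formation of twisted complexes commute with directed colimits. So the colimit of a well-ordered chain of enlargements is an enlargement of each of its members.

\begin{lem}\label{lift}
Let $(\C,F)$ be a model and $\varphi:FX\to FY$ a morphism in $\B$. There is an enlargement in which $\varphi=F'x$ for some $x:\iota X\to\iota Y$.
\end{lem}

\begin{proof}
Let $\C\langle x\rangle$ be obtained by freely adjoining a closed morphism $x:X\to Y$ of degree zero. Its morphism complexes are
\[
\C(U,V)\oplus\bigoplus_{m\ge0}\C(Y,V)\otimes_k\C(Y,X)^{\otimes m}\otimes_k\C(U,X).
\]
Put $\R=H^0\C$ and $\R'=H^0(\C\langle x\rangle)$. By the K\"unneth formula, $H^0$ of the summand with index $m$ is
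\[
\bigoplus_{n_0,\dots,n_m\in\Z}\R(Y[n_m],V)\otimes_k\R(Y[n_{m-1}],X[n_m])\otimes_k\cdots\otimes_k\R(U,X[n_0]).
\]
Thus $\R'$ is obtained from $\R$ by freely adjoining the morphisms $x[n]:X[n]\to Y[n]$ for $n\in\Z$. Extend $F$ to $F_1:\R'\to\B$ by sending $x$ to $\varphi$, and $x[n]$ to zero for $n\neq0$. Since $\B$ has cokernels, $F_1$ extends to a right exact functor $F_2:\md\R'\to\B$.

Let $\C'$ be the pretriangulated hull of $\C\langle x\rangle$. The triangulated category $\R$ has weak kernels, hence so has $\R'$, by Lemma \ref{coh}. Therefore $\md\R'$ is closed under kernels, cokernels and extensions in $\Md\R'$. Consider the objects $W$ of $H^0\C'$ such that $\Hom(-,W[n])|_{\R'}$ is finitely presented for all $n$. They form a triangulated subcategory. It contains $\R'$, which is closed under shifts, so it is all of $H^0\C'$. We may therefore define $F'W=F_2(\Hom(-,W)|_{\R'})$, and this functor extends $F_1$.
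\end{proof}

\begin{lem}\label{factor}
Every model $(\C,F)$ has an enlargement such that, whenever $Ff=0$, the morphism $\iota f$ factors through an object annihilated by $F'$.
\end{lem}

\begin{proof}
Let $\C'$ be the dg category of morphisms in $\C$, that is, the gluing of two copies of $\C$ along the diagonal bimodule. It is pretriangulated \cite[Section 4]{KL}. Its objects are the closed morphisms $a:U\to V$ of degree zero. A closed morphism of degree zero between two of them is a square together with a homotopy making it commute. So a morphism in $H^0\C'$ determines a commutative square in $H^0\C$, and $F'(a)=\im(Fa)$ defines a $k$-linear functor $H^0\C'\to\B$.

Put $\iota U=1_U$, so that $F'\circ H^0\iota\cong F$. For a closed morphism $f:U\to V$ of degree zero, $\iota f$ is the composite
\[
(U\xto{1}U)\xto{(1,\,f)}(U\xto{f}V)\xto{(f,\,1)}(V\xto{1}V).
\]
If $Ff=0$, then $F'$ annihilates the middle object.
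\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $\C_0$ be the dg category of families $V=(V_B)$, indexed by the objects $B$ of $\B$, of bounded complexes of finite dimensional vector spaces, almost all of them zero. Put $F_0V=\bigoplus_BH^0(V_B)\otimes_kB$. This is a model, and $F_0$ is dense.

Suppose $(\C_n,F_n)$ has been constructed. Well-order the set of triples $(X,Y,\varphi)$ with $X,Y\in\C_n$ and $\varphi:F_nX\to F_nY$. Apply Lemma \ref{lift} to them in turn, taking colimits at limit ordinals. Then apply Lemma \ref{factor} once, and call the result $(\C_{n+1},F_{n+1})$.

Let $(\C,F)$ be the colimit of this sequence. Put $\HH=H^0\C$ and $\T=\{W\in\HH\mid FW=0\}$. The functor $F$ is dense. Any two objects of $\HH$ come from some $\C_n$, so $F$ is full. Any morphism annihilated by $F$ comes from some $H^0\C_n$, and so it factors through an object of $\T$. Hence $F$ induces an equivalence $\HH/\T\simeq\B$.
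\end{proof}

Three points remain open. We do not know whether $\T$ in Theorem \ref{real} can always be chosen covariantly finite. We do not know whether the base field can be dispensed with; it is used in Lemmas \ref{coh} and \ref{lift}. Finally, Theorem \ref{main} and its dual give no criterion for subcategories that are neither covariantly nor contravariantly finite.

\end{document}
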